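# Batching Rare Events: A Black-Box Approach for Chance-Constrained Knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the chance-constrained knapsack problem, items have independent random sizes, and we seek a most valuable set whose total size exceeds the capacity with probability at most $\alpha$. We consider arbitrary finitely supported size distributions, allow no extra capacity, and let $\alpha$ be exponentially small. We give a black-box method that turns any approximation algorithm for a constant number of deterministic knapsack constraints into one with nearly the same ratio and overflow probability at most $\alpha^{1-\epsilon}$. For linear values, this is a polynomial-time approximation scheme whose exponent does not depend on $\alpha$. The previous guarantee under this relaxation, due to Kleinberg, Rabani and Tardos (1997), was an $O(1/\epsilon)$-approximation for on-off sizes. We also determine the approximability of the problem when nothing is relaxed. The threshold is exactly $1/2$ for every fixed $\alpha\le 1/2$, and approximation within $n^{1-\epsilon}$ is NP-hard when $\alpha$ is part of the input.

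**Keywords:** Stochastic knapsack, Chance constraints, Batching, Hardness of approximation

## 1 Introduction

Many allocation problems require committing a fixed capacity to requests before their sizes are known. A network link admits bursty connections, and a server admits jobs with fluctuating load. Reserving the worst-case size of every request is wasteful, so one tolerates a small probability $\alpha$ of overflow. Kleinberg, Rabani and Tardos [16] initiated the study of approximation algorithms for the resulting *chance-constrained knapsack* problem.

In such applications, the capacity is a physical limit and $\alpha$ is tiny. Existing approximation schemes for general distributions enlarge the capacity, add a constant to the overflow probability, or do both. An additive constant makes the guarantee vacuous when $\alpha$ is small. This leads to the following question.

*How well can chance-constrained knapsack be approximated when the capacity is exact, the distributions are arbitrary, and the overflow probability may be arbitrarily small?*

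### 1.1 Previous Work

Kleinberg et al. [16] considered *on-off* sizes, which take a single nonzero value. They gave an $O(\log(1/\alpha))$-approximation that relaxes nothing. They also gave $O(1/\epsilon)$-approximations that either enlarge the capacity by a factor $1+\epsilon$ or allow overflow probability $\alpha^{1-\epsilon}$.

Approximation schemes that relax both the capacity and the probability were later obtained for on-off sizes [10, 3] and for general sizes [2, 19]. Schemes with exact capacity were found for Poisson sizes [10] and Gaussian sizes [11]. De [4] obtained exact capacity and overflow probability $\alpha+\epsilon$ for $\{0,1\}$-valued sizes and for sizes of bounded kurtosis. He also pointed out that no hardness result was known beyond those inherited from deterministic knapsack.

The closest result for general distributions is due to De, Khanna and White [5]. Their polynomial-time approximation scheme (PTAS) keeps the capacity and has overflow probability $4\sqrt{\alpha}+\epsilon$. We know of no earlier scheme with exact capacity, even for on-off sizes, whose overflow bound tends to zero with $\alpha$ at fixed accuracy $\epsilon$.

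Our method has an analogue in a different problem. Kang, Liu and Udwani [14], building on Feng, Niazadeh and Saberi [7], study online allocation when inventory arrives in arbitrarily small increments. They accumulate the increments up to a threshold and present each resulting *batch* as a new resource type to an algorithm designed for fixed inventory. They replace random increments by slightly underestimated expectations. Our design is similar, although we use none of their theorems.

### 1.2 Our Contributions

We apply batching to *tail probability*. A good solution may contain many items, each with a minute chance of being large. We sweep the size axis downward and accumulate these chances. Each time the total reaches the next of a constant number of thresholds, we create a new deterministic resource type. A few further resource types control the small sizes. The resulting instance contains no randomness and is passed to an existing algorithm.

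For linear values, this gives a PTAS with exact capacity and overflow probability $\alpha^{1-\epsilon}$. It improves the corresponding factor in [16] from $O(1/\epsilon)$ to $1+\epsilon$ and removes the on-off assumption. Compared with [5], it raises the exponent of $\alpha$ from $1/2$ to $1-\epsilon$ and removes the additive term. Since the reduction is black-box, it also covers submodular values and side constraints.

We then show that some relaxation is necessary, and we determine the cost of allowing none. Table 1 summarizes the results.

| Overflow allowed | Previous ratio (on-off sizes) [16] | This paper (general sizes) |
|---|---|---|
| $\alpha^{1-\epsilon}$, with $\alpha$ in the input | $\Omega(\epsilon)$ | $1-\epsilon$ |
| $\alpha$, with $\alpha$ fixed | $\Omega(1/\log(1/\alpha))$ | $1/2-\epsilon$, and $1/2+\epsilon$ is NP-hard |
| $\alpha$, with $\alpha$ in the input | $\Omega(1/\log(1/\alpha))$ | $n^{\epsilon-1}$ is NP-hard |

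*Table 1. Fraction of the optimal linear value attainable in polynomial time with exact capacity.*

*Overview of the analysis.* Union and Chernoff bounds give an upper bound on the overflow probability of any set that fits the batched instance. The difficulty is to show that the optimal set overflows almost as often as these bounds predict, at exactly the same capacity. For this, we group its items into batches, each of which behaves like one item with a prescribed chance of being large. We withhold a few cheap batches. They can reproduce every pattern of large sizes counted by the union bound, independently of the remaining items. They also cover the range in which the Chernoff bound is not tight.

Several ingredients are standard:

- Reductions to deterministic multidimensional knapsack go back to [10].
- Guessing the most valuable items and rounding a vertex of a linear program follow [9].
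- Log-moment generating functions are the classical effective bandwidths [15], and our lower bound for them is Cramér's change of measure.
- Splitting a sum into a few large terms and a truncated remainder is a familiar way to estimate tails up to a constant rescaling of the threshold [13].
- For moderate $\alpha$, we use a compound Poisson comparison in the spirit of [19].

### 1.3 Outline

Section 2 gives the model and the main results. Section 3 constructs the batched instances and the algorithm. Section 4 proves the main results, with two supporting lemmas proved in the Appendix. Section 5 gives two refinements, and Section 6 lists open problems.

## 2 A General Model with Stochastic Sizes and a Chance Constraint

We write $[n]=\{1,\dots,n\}$. For numbers or random variables $u_j$, we write $u(S)=\sum_{j\in S}u_j$.

**Items and Sizes.** Item $j\in[n]$ has a random size $X_j$. The sizes are independent non-negative integers. Each distribution is given as a finite list of values and rational probabilities, in binary. Let $Z$ consist of $0$ and all listed values.

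**Chance Constraint.** We are given an integer capacity $C\ge0$ and a rational $\alpha\in(0,1/2]$. The overflow probability of a set $S$ is $\operatorname{ov}(S)=\mathbb P(X(S)>C)$. Let $N$ be the input length, so that $\log_2(1/\alpha)\le N$.

**Values and Side Constraints.** The objective $f$ is monotone and submodular, with $f(\emptyset)=0$. The chosen set must belong to a nonempty downward-closed family $\mathcal F$. We can evaluate $f$ and test membership in $\mathcal F$ in polynomial time. The benchmark is
$$\mathrm{OPT}=\max\{f(S):S\in\mathcal F,\ \operatorname{ov}(S)\le\alpha\}.$$
Given $S$, let $w_j$ be the marginal value of $j$ when the items of $S$ are added in a fixed order. By submodularity,
$$0\le w_j\le f(\{j\}),\qquad w(S)=f(S),\qquad f(S')\ge w(S')\ \text{ for all } S'\subseteq S. \tag{1}$$
We write $w_{\max}(R)$ for the largest weight in $R$, with $w_{\max}(\emptyset)=0$.

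**Deterministic Instances.** A deterministic instance has $d$ resource types. Each type has an inventory, and each item consumes a fixed non-negative amount of it. A set *fits* if it exceeds no inventory. We are given an algorithm ALG that, for every fixed $d$, runs in polynomial time and returns a fitting set in $\mathcal F$ with at least $\rho$ times the best possible value. If ALG is randomized, all guarantees on value hold in expectation.

**Estimating Overflow.** Li and Shi [18] show that the probability that a sum of independent, explicitly given integer random variables is at most a given integer can be computed within a factor $1\pm\xi$, deterministically and in time $\mathrm{poly}(N,1/\xi)$. Applied to the variables $\max Z-X_j$, this estimates $\operatorname{ov}(T)$. Hence, for $\beta'\ge(1+\xi)\beta$, we have a *$(\beta,\beta')$-test*: it accepts $T$ if $\operatorname{ov}(T)\le\beta$ and rejects $T$ if $\operatorname{ov}(T)>\beta'$.

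### 2.1 Examples

- **Chance-constrained knapsack.** Here $f$ is linear and $\mathcal F=2^{[n]}$. We may take $\rho=1-\epsilon$ [9].
- **Matroid constraints.** If $f$ is linear and $\mathcal F$ consists of the independent sets of a matroid, we may again take $\rho=1-\epsilon$ [12].
- **Submodular values.** If $\mathcal F=2^{[n]}$, we may take $\rho=1-1/e-\epsilon$ [17].

### 2.2 Main Results

Our first result is a nearly lossless reduction for every value of $\alpha$.

**Theorem 2.1.** *For every $\epsilon\in(0,1)$, there is an algorithm, ALG-B, that returns $T\in\mathcal F$ with*
$$\operatorname{ov}(T)\le\alpha^{1-\epsilon}\qquad\text{and}\qquad f(T)\ge(1-\epsilon)\rho\,\mathrm{OPT}.$$
*It performs $N^{\mathrm{poly}(1/\epsilon)}$ operations and calls to ALG. Each call has $\mathrm{poly}(1/\epsilon)$ resource types.*

The second result satisfies the chance constraint exactly.

**Theorem 2.2.** *For every $\epsilon\in(0,1)$, there is an algorithm that returns $T\in\mathcal F$ with*
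$$\operatorname{ov}(T)\le\alpha\qquad\text{and}\qquad f(T)\ge(1-\epsilon)\frac{\rho}{1+\rho}\,\mathrm{OPT}.$$
*It performs $N^{\mathrm{poly}(\log(1/\alpha)/\epsilon)}$ operations and calls to ALG. Each call has $\mathrm{poly}(\log(1/\alpha)/\epsilon)$ resource types.*

For chance-constrained knapsack with fixed $\alpha$, Theorem 2.2 gives ratio $1/2-\epsilon$ in polynomial time. The next result shows that this ratio cannot be improved and that the restriction on $\alpha$ cannot be dropped.

**Theorem 2.3.** *Let $f$ be linear, let $\mathcal F=2^{[n]}$, and fix $\epsilon>0$.*

*(a) For every fixed rational $\alpha\in(0,1/2]$, it is NP-hard to find $T$ with $\operatorname{ov}(T)\le\alpha$ and $f(T)\ge(1/2+\epsilon)\mathrm{OPT}$.*

*(b) If $\alpha$ is part of the input, it is NP-hard to find $T$ with $\operatorname{ov}(T)\le\alpha^{1-1/(16n)}$ and $f(T)\ge n^{\epsilon-1}\mathrm{OPT}$, even for unit values.*

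*(c) If $\alpha$ is part of the input, there is no PTAS with $\operatorname{ov}(T)\le\alpha$ unless $\mathrm P=\mathrm{NP}$, even for on-off sizes and unit values.*

Part (b) is essentially tight, since the best feasible single item has ratio $1/n$.

## 3 Black-Box Algorithmic Extensions

The right batches depend on the optimal set, which we do not know. However, a batched instance is described by a constant number of parameters, each with polynomially many possible values. We therefore list all of them.

Fix an integer $q\ge2$. Each batched instance specifies size cutoffs $x_0,x_1,\ldots\in Z$, which need not be increasing. Given the cutoffs, set
$$\theta=x_0,\qquad Y_j=\min(X_j,\theta)/\theta\in[0,1],$$
with $Y_j=0$ if $\theta=0$.

### 3.1 Batched Instances for Rare Overflow

Suppose that $\alpha\le2^{-q^4}$. Define
$$\Delta=\left\lceil\frac{\log_2(1/\alpha)}{q^3}\right\rceil,\quad \bar z=q\Delta,\quad D=q^2\Delta,\quad k=q^2,\quad m=q^3,\quad B=qk(m+1).$$
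The batching thresholds are $\pi_\ell=2^{-(q+\ell)\Delta}$ for $\ell=0,\dots,m$. These definitions give
$$\max\{\pi_0^k,\ \pi_m,\ e^{-qD}\}\le\alpha,\qquad e^{-\bar z}\le\pi_0,\qquad \Delta\ge q,\qquad 4\le D\le\frac{3\ln(1/\alpha)}{q}. \tag{2}$$
The last bound means that we can afford to lose factors of $e^{O(D)}$ in probability.

Let $\mathcal G=\{0,1/n,2/n,\dots,\bar z\}$. An instance in the list $\mathcal L_{\rm rare}$ is specified by cutoffs $x_0,\dots,x_m\in Z$, points $z_1,\dots,z_q\in\mathcal G$, and multiples $c_1,\dots,c_q$ of $1/n$ in $[0,n\bar z+2]$. It has two kinds of resource types.

- **Tail types.** For $\ell=0,\dots,m$, item $j$ consumes $\mathbb P(X_j>x_\ell)$ from an inventory of $2B\pi_\ell$.
- **Bandwidth types.** For $i\in[q]$, item $j$ consumes $b_j(z_i)$ from an inventory of $c_i$. Here $b_j(z)$ is a multiple of $1/n$, computed in polynomial time, with
$$\ln\mathbb E e^{zY_j}\le b_j(z)\le\ln\mathbb E e^{zY_j}+2/n.$$

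Set $h_{\rm rare}=2B(m+1)$.

### 3.2 Batched Instances for Moderate Overflow

For larger $\alpha$, we cannot afford to lose even a constant factor in probability, so we use finer thresholds. Given $\gamma\in(0,1/2]$, define
$$K=12q^2\lceil\log_2(4/\gamma)\rceil,\qquad m'=q\lceil\log_2(4K/\gamma)\rceil,\qquad \nu_\ell=K(1-1/q)^\ell.$$
An instance in the list $\mathcal L_{\rm mod}(\gamma)$ is specified by cutoffs $x_0,\dots,x_{m'}\in Z$ and an integer $c\in\{0,\dots,n\}$. It has the following resource types.

- **Tail types.** For $\ell=0,\dots,m'$, item $j$ consumes $\mathbb P(X_j>x_\ell)$ from an inventory of $\nu_{\ell+2}$.
- **Fluid type.** Item $j$ consumes $\mathbb E Y_j$ from an inventory of $c$.
- **Exclusion type.** Item $j$ consumes one unit if $\mathbb P(X_j>\theta)>1/q$, and nothing otherwise. The inventory is $0$.

Set $h_{\rm mod}=2K(m'+1)+qK+m'+2$.

### 3.3 The Batching Extension

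**Algorithm 1 (ALG-B).**

1. Set $q=\lceil150/\epsilon\rceil$.
2. If $\alpha\le2^{-q^4}$, let $(\mathcal L,h)=(\mathcal L_{\rm rare},h_{\rm rare})$. Otherwise, let $(\mathcal L,h)=(\mathcal L_{\rm mod}(\alpha/q),h_{\rm mod})$.
3. For every instance in $\mathcal L$ and every $H\subseteq[n]$ with $|H|\le qh$, set the consumption of the items in $H$ to zero and run ALG.
4. Among $\emptyset$ and the outputs that pass the $(\alpha^{1-\epsilon/2},\alpha^{1-\epsilon})$-test, return one of largest value.

In the moderate case, $\log_2(1/\gamma)\le q^4+\log_2q$. So in both cases, $h$ and the number of resource types are $\mathrm{poly}(q)$, and $|\mathcal L|\le N^{\mathrm{poly}(q)}$. The two thresholds of the test differ by a factor of at least $2^{\epsilon/2}$. This gives the running time in Theorem 2.1. We have not optimized the exponents, which are large.

## 4 Analysis of the Batching Extensions

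### 4.1 Proof of Theorem 2.1

We show that every set $R$ has a batched instance with two properties. Most of $R$ fits it, and no fitting set has a much heavier tail than $R$.

**Lemma 4.1.** *Let $\alpha\le2^{-q^4}$. For every $R\subseteq[n]$ with weights $w\ge0$, some instance in $\mathcal L_{\rm rare}$ has the following properties.*

*(i) Some $R'\subseteq R$ fits and has $w(R')\ge(1-1/q)w(R)-h_{\rm rare}w_{\max}(R)$.*

*(ii) Every fitting $T\subseteq[n]$ satisfies $\mathbb P(X(T)>x)\le e^{24D}\big(\mathbb P(X(R)>x)+\alpha\big)$ for all real $x$.*

**Lemma 4.2.** *For every $R\subseteq[n]$ with weights $w\ge0$, some instance in $\mathcal L_{\rm mod}(\gamma)$ has the following properties.*

*(i) Some $R'\subseteq R$ fits and has $w(R')\ge(1-2/q)w(R)-h_{\rm mod}w_{\max}(R)$.*

*(ii) Every fitting $T\subseteq[n]$ satisfies $\mathbb P(X(T)>x)\le\mathbb P(X(R)>x)+\gamma$ for all real $x$.*

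Lemma 4.1 is the main step. It uses the following converse to the Chernoff bound. Lemmas 4.2 and 4.3 are proved in the Appendix.

**Lemma 4.3.** *Let $Y$ be a sum of at most $n$ independent random variables with values in $[0,1]$. For $z\ge0$, define*
$$\Lambda(z)=\ln\mathbb Ee^{zY},\quad I(z)=z\Lambda'(z)-\Lambda(z),\quad \sigma(z)=\sqrt{\Lambda''(z)},\quad a(z)=\Lambda'(z)-2\sigma(z).$$
*Then $I(0)=0$, and*
$$0\le I'(z)\le zn/4,\qquad z^2\sigma(z)^2\le(2+z)I(z),\qquad \mathbb P(Y\ge a(z))\ge\tfrac34e^{-I(z)-2z\sigma(z)}.$$

*Proof of Lemma 4.1.* We proceed in four steps.

**Step 1: Cutoffs and withheld batches.** Set $R_0=R$. For $\ell=0,\dots,m$ in turn, let $x_\ell$ be the least $x\in Z$ such that
$$\sum_{j\in R_\ell}\min\{\mathbb P(X_j>x),\pi_\ell\}\le2B\pi_\ell. \tag{3}$$
Such a point exists because the sum vanishes at $\max Z$.

Suppose that $x_\ell>0$. Then (3) fails at the preceding point of $Z$. So the numbers $\min\{\mathbb P(X_j\ge x_\ell),\pi_\ell\}$, for $j\in R_\ell$, sum to more than $2B\pi_\ell$. Scan the items of $R_\ell$, accumulate these numbers, and close a batch whenever its total reaches $\pi_\ell$. Each batch has total less than $2\pi_\ell$, and the leftover is less than $\pi_\ell$. Hence we obtain at least $B$ batches. By independence, each batch $G$ satisfies
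$$\mathbb P(X(G)\ge x_\ell)\ge1-e^{-\pi_\ell}\ge\pi_\ell/2. \tag{4}$$
Withhold the $k$ batches of least weight, and call them the *level-$\ell$ batches*. If $x_\ell=0$, let the level-$\ell$ batches be $k$ empty sets, which also satisfy (4).

Form $R_{\ell+1}$ from $R_\ell$ by removing the level-$\ell$ batches and all items with $\mathbb P(X_j>x_\ell)>\pi_\ell$. By (3), there are at most $2B$ items of the latter kind.

Let $R'=R_{m+1}$. By (3), $R'$ respects every tail inventory. The withheld batches have total weight at most $(m+1)(k/B)w(R)=w(R)/q$, and at most $h_{\rm rare}$ other items were removed. This gives the weight bound in (i). The set $R'$ and all the withheld batches are pairwise disjoint subsets of $R$.

**Step 2: Bandwidth types.** Apply Lemma 4.3 to $Y(R')$. For $i\in[q]$, let $z_i$ be the least $z\in\mathcal G$ with $I(z)\ge iD$. If there is none, let $z_i=\bar z$. Then $z_1\le\dots\le z_q$. Set $c_i=\sum_{j\in R'}b_j(z_i)$. Now $R'$ fits, which proves (i).

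Write $I_i=I(z_i)$ and $a_i=a(z_i)$. Between consecutive points of $\mathcal G$, the function $I$ increases by at most $\bar z/4\le D$. Therefore $I_i\le(i+1)D$, and
$$z_i^2\sigma(z_i)^2\le(2+\bar z)(q+1)D\le4\bar zqD=4D^2.$$
Lemma 4.3 now gives
$$\mathbb P(Y(R')\ge a_i)\ge\tfrac34e^{-I_i-4D}. \tag{5}$$

Fix any fitting set $T$. It satisfies $\ln\mathbb Ee^{z_iY(T)}\le c_i\le\Lambda(z_i)+2$. Moreover, $\Lambda(z_i)=z_ia_i+2z_i\sigma(z_i)-I_i$. By Markov's inequality, for all real $y$,
$$\mathbb P(Y(T)>y)\le\exp\big(2-I_i+4D-z_i(y-a_i)\big). \tag{6}$$

**Step 3: Truncated sizes.** Let $R^+$ be the union of $R'$ and the level-$0$ batches. We claim that
$$\mathbb P(\theta Y(T)>x)\le e^{11D}\big(\mathbb P(X(R^+)>x)+\alpha\big)\quad\text{for all real }x. \tag{7}$$
This is immediate if $\theta=0$. Otherwise, put $y=x/\theta$, $P_T=\mathbb P(Y(T)>y)$ and $P_R=\mathbb P(X(R^+)>\theta y)$. Since $\frac43e^2\le e^D$, it suffices to show that $P_T\le\frac43e^{2+10D}(P_R+\alpha)$.

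*Case 1: $y<a_i$ for some $i$.* Take the least such $i$. Since $X(R^+)\ge\theta Y(R')$, inequality (5) gives $P_R\ge\frac34e^{-I_i-4D}$.

If $i=1$, then $P_R\ge\frac34e^{-6D}$, which suffices because $P_T\le1$.

If $i>1$, then $a_{i-1}\le y<a_i$, so $z_{i-1}<z_i\le\bar z$. Hence $I_{i-1}\ge(i-1)D\ge I_i-2D$. Applying (6) with index $i-1$ gives
$$P_T\le e^{2-I_i+6D}\le\tfrac43e^{2+10D}P_R.$$

*Case 2: $y\ge a_q$ and $I_q\ge qD$.* By (6) and (2), $P_T\le e^{2+4D}\alpha$.

*Case 3: $y\ge a_q$ and $I_q<qD$.* Here $z_q=\bar z$. Let $r=\lfloor y-a_q\rfloor$. By (6) and (2),
$$P_T\le e^{2-I_q+4D}\pi_0^r.$$
If $r\ge k$, this is at most $e^{2+4D}\alpha$.

If $r<k$, choose $r+1$ of the level-$0$ batches. When each of them has size at least $\theta$ and $Y(R')\ge a_q$, we have $X(R^+)\ge\theta(a_q+r+1)>\theta y$. By (4), (5) and independence,
$$P_R\ge\tfrac34e^{-I_q-4D}(\pi_0/2)^{r+1}.$$
Thus $P_T\le\frac43e^{2+8D}2^k\pi_0^{-1}P_R$. Both $2^k$ and $\pi_0^{-1}$ are at most $e^D$, which completes the proof of (7).

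**Step 4: Large sizes.** Let $J=\{j\in T:X_j>\theta\}$. By the tail inventories and (2), the probability that $|J|\ge k$, or that $X_j>x_m$ for some $j\in T$, is at most
$$(2B\pi_0)^k+2B\pi_m\le(4B)^k\alpha.$$

Outside these events, assign to each $j\in J$ the least $\ell(j)\in[m]$ with $X_j\le x_{\ell(j)}$. Then $X_j>x_{\ell(j)-1}$, and
$$X(T)\le\sum_{j\in J}x_{\ell(j)}+\theta Y(T\setminus J).$$
We take a union bound over the possible sets $J$ and their levels. For a fixed subset $J\subseteq T$, the variable $Y(T\setminus J)$ is independent of the sizes in $J$ and is at most $Y(T)$. Summing over the identities of the items, and using the tail inventories again, gives
$$\mathbb P(X(T)>x)\le(4B)^k\alpha+\sum_{r=0}^{k-1}\ \sum_{\ell_1,\dots,\ell_r\in[m]}\Big(\prod_{t=1}^r2B\pi_{\ell_t-1}\Big)\,\mathbb P\Big(\theta Y(T)>x-\sum_{t=1}^rx_{\ell_t}\Big). \tag{8}$$

Fix one term of this sum. Since $r<k$, we can choose distinct withheld batches of levels $\ell_1,\dots,\ell_r$. They are disjoint from $R^+$, so (4) yields
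$$\mathbb P(X(R)>x)\ge\Big(\prod_{t=1}^r\frac{\pi_{\ell_t}}2\Big)\,\mathbb P\Big(X(R^+)>x-\sum_{t=1}^rx_{\ell_t}\Big).$$
Combine this with (7) and the identity $\pi_{\ell-1}=2^\Delta\pi_\ell$. The fixed term is then at most
$$(4B2^\Delta)^re^{11D}\big(\mathbb P(X(R)>x)+\alpha\big).$$

There are $m^r$ terms for each $r$, and $\sum_{r<k}(4Bm2^\Delta)^r\le(4Bm)^k2^D$. Therefore (8) is at most
$$(4Bm)^k\big(1+2^De^{11D}\big)\big(\mathbb P(X(R)>x)+\alpha\big).$$
The middle factor is at most $e^{12D}$. Finally, $4Bm\le8q^9\le q^{12}$ and $\ln q\le\Delta$, so $(4Bm)^k\le e^{12D}$. This proves (ii). $\square$

The two lemmas compare tails at every threshold. This lets us protect the most valuable items by conditioning on their total size.

**Proposition 4.4.** *Let $\operatorname{ov}(S)\le\alpha$ and $w\ge0$. Some instance in Step 3 of Algorithm 1 has the following properties. A subset $S'\subseteq S$ with $w(S')\ge(1-\epsilon)w(S)$ fits, and every fitting set has overflow probability at most $\alpha^{1-\epsilon/2}$.*

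*Proof.* Let $H$ consist of the $qh$ items of $S$ with the largest weights, or of all of $S$ if it has fewer items. Let $R=S\setminus H$, so that $h\,w_{\max}(R)\le w(S)/q$.

Take the instance for $R$ given by Lemma 4.1 or Lemma 4.2, and set the consumption of $H$ to zero. Then $S'=H\cup R'$ fits, and $w(S')\ge(1-3/q)w(S)\ge(1-\epsilon)w(S)$.

If $T$ fits, then $T\setminus H$ fits the unmodified instance, and
$$\operatorname{ov}(T)\le\mathbb P\big(X(T\setminus H)>C-X(H)\big).$$
The variable $X(H)$ is independent of $X(T\setminus H)$ and of $X(R)$. Condition on it and apply part (ii) of the relevant lemma.

In the rare case, (2) gives
$$\operatorname{ov}(T)\le e^{24D}(\operatorname{ov}(S)+\alpha)\le e^{25D}\alpha\le\alpha^{1-75/q}\le\alpha^{1-\epsilon/2}.$$
In the moderate case, $\operatorname{ov}(T)\le(1+1/q)\alpha\le2^{\epsilon/2}\alpha\le\alpha^{1-\epsilon/2}$. $\square$

To prove Theorem 2.1, apply Proposition 4.4 to an optimal set $S$ with the weights from (1). The set $S'$ lies in $\mathcal F$ and has $f(S')\ge(1-\epsilon)\mathrm{OPT}$. On this instance, ALG returns a set of value at least $(1-\epsilon)\rho\,\mathrm{OPT}$, and that set passes the test. Every set that passes has overflow probability at most $\alpha^{1-\epsilon}$. $\square$

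### 4.2 Proof of Theorem 2.2

Set $q=\lceil5/\epsilon\rceil$, $\gamma=\alpha/(4q)$ and $h=h_{\rm mod}$. The algorithm returns the most valuable of the following candidates.

1. The sets in $\mathcal F$ with at most $qh$ items and overflow probability at most $\alpha$. These probabilities can be computed exactly in time $N^{O(qh)}$.
2. The outputs of ALG on instances in $\mathcal L_{\rm mod}(\gamma)$ that pass the $(\alpha-\gamma,\alpha)$-test.

Every candidate is feasible. To bound the value, let $S$ be optimal, with weights from (1). Define $H$ and $R$ as in the proof of Proposition 4.4. The set $H$ is a candidate and has value at least $w(H)$.

We next create slack in the chance constraint for $R$. Deal its items into groups $G_1,\dots,G_q$ cyclically, in order of decreasing weight. Each group has weight at most $w(R)/q+w_{\max}(R)\le2w(S)/q$.

We use the following case of Finner's inequality [8]. If $U_1,\dots,U_q$ are independent and each event $E_i$ is determined by $(U_t)_{t\ne i}$, then
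$$\mathbb P\Big(\bigcap_iE_i\Big)^{q-1}\le\prod_i\mathbb P(E_i).$$
Take $U_i=X(G_i)$ and $E_i=\{X(R\setminus G_i)\le C\}$. The intersection contains the event $\{X(R)\le C\}$. So for some $i$,
$$\mathbb P(E_i)\ge(1-\alpha)^{1-1/q}\ge(1-\alpha)(1+\alpha/q)\ge1-\alpha+2\gamma.$$

Apply Lemma 4.2 to $R\setminus G_i$. Every set that fits the resulting instance has overflow probability at most $\alpha-\gamma$, and hence passes the test. Some fitting subset of $R\setminus G_i$ has weight at least
$$w(R\setminus G_i)-3w(S)/q\ge(1-5/q)w(S)-w(H).$$
The returned value is therefore at least
$$\max\big\{w(H),\ \rho\big((1-\epsilon)\mathrm{OPT}-w(H)\big)\big\}. \tag{9}$$
Averaging the two terms with coefficients $\rho/(1+\rho)$ and $1/(1+\rho)$ proves the theorem. $\square$

### 4.3 Proof of Theorem 2.3

All three reductions use probabilities that decay geometrically with size. Overflow is then dominated by the outcomes that exceed the capacity by exactly one.

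Give each item $j$ a nonempty set $A_j$ of positive integers, and fix a positive integer $M$. Define
$$\Omega=\prod_j(|A_j|+1),\qquad\beta=\Omega^{-2},\qquad\tau=\beta^{M+1/2},\qquad C=M-1.$$
Let $\mathbb P(X_j=a)=\beta^a$ for each $a\in A_j$, and put the remaining mass on $0$. Since $\beta\le1/4$, the remaining mass is at least $2/3$. If $M$ and the elements of the sets $A_j$ are polynomially bounded, all these numbers are rationals of polynomial length.

Say that $S$ *hits* $M$ if values from $A_j\cup\{0\}$, one for each $j\in S$, can be chosen to sum to exactly $M$.

**Lemma 4.5.** *If $S$ hits $M$, then $\operatorname{ov}(S)\ge\beta^M>\tau$. Otherwise, $\operatorname{ov}(S)\le\tau$.*

*Proof.* In the first case, the items with nonzero chosen values take those values with probability $\beta^M$, and this causes overflow. In the second case, every overflowing outcome has total size at least $M+1$, and hence probability at most $\beta^{M+1}$. There are at most $\Omega$ outcomes, and $\Omega\beta^{M+1}=\tau$. $\square$

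We also need to encode sets of $r$ vertices by sums. For a vertex set $V=[p]$ and a constant $r$, let $Q=p^{r+1}+1$ and $s_v=\sum_{i=0}^rv^iQ^i$. These numbers are polynomially bounded. The base-$Q$ digits of $s(U)$ are $|U|$ and the first $r$ power sums of $U$. By Newton's identities,
$$|e|=r\ \text{ and }\ s(U)=s(e)\quad\Longrightarrow\quad U=e\qquad\text{for all }U,e\subseteq V. \tag{10}$$

**Part (a).** We use the gap result of Dinur, Guruswami, Khot and Regev [6]. For every $\eta>0$, there is an $r$ such that, for a vertex-weighted $r$-uniform hypergraph of total weight $1$, it is NP-hard to distinguish these two cases:

- some independent set has weight at least $1-\eta$;
- every independent set has weight at most $\eta$.

Let $M=s(V)+1$. Each vertex $v$ becomes an item with $A_v=\{s_v\}$ and value equal to its weight. Add an item $0$ of value $1$, with $A_0=\{M-s(e):e\text{ is an edge}\}$. The vertex items alone never overflow. By (10), the set $\{0\}\cup U$ hits $M$ exactly when $U$ contains an edge.

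For sufficiently large hypergraphs, $\tau\le\alpha$. Modify $X_0$ by moving mass $\alpha-\tau$ from the value $0$ to the value $M$. This raises the overflow probability of every set containing item $0$ by exactly $\alpha-\tau$. By Lemma 4.5, the set $\{0\}\cup U$ is now feasible exactly when $U$ is independent.

Thus $\mathrm{OPT}\ge2-\eta$ in the first case, and $\mathrm{OPT}\le1+\eta$ in the second. For small $\eta$, an algorithm with ratio $1/2+\epsilon$ distinguishes the two.

**Part (b).** Given a graph on $[n]$, let $M=6n+1$ and $\alpha=\tau$. Vertex $j$ becomes an item of unit value with
$$A_j=\{2n+j\}\cup\{4n+1-i:\ i\text{ is adjacent to }j\}.$$
Values of the first kind lie in $[2n+1,3n]$, and values of the second kind lie in $[3n+1,4n]$. A single value is less than $M$, and any three sum to more than $M$. Two values of the same kind cannot sum to $M$. Hence a set hits $M$ exactly when it contains two adjacent vertices.

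By Lemma 4.5, every independent set is feasible. Every other set has overflow probability at least
$$\beta^M=\alpha^{1-1/(2M+1)}>\alpha^{1-1/(16n)}.$$
The claim follows because maximum independent set is NP-hard to approximate within $n^{1-\epsilon}$ [20].

**Part (c).** Given a cubic graph $(V,E)$, take $r=2$, $M=2s(V)+1$ and $\alpha=\tau$. Create an item with $A_v=\{s_v\}$ for each vertex, and an item with $A_e=\{M-s(e)\}$ for each edge. All items are on-off, and we give them unit value.

The vertex items sum to less than $M$, and any two edge items sum to more than $M$. By (10) and Lemma 4.5, a set is feasible exactly when it contains no edge together with both its endpoints.

An independent set $U$ therefore gives the feasible set $U\cup E$. Conversely, let $S$ be feasible. For each edge outside $S$, delete one of its endpoints from $S\cap V$, if it has one there. This leaves an independent set of size at least $|S|-|E|$. So $\mathrm{OPT}$ equals $|E|$ plus the independence number.

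The independence number is at least $|V|/4=|E|/6$. A PTAS would thus give a PTAS for maximum independent set in cubic graphs, which is APX-hard [1]. $\square$

## 5 Leveraging Problem Structure in Batching Extensions

### 5.1 Items of Small Value

The barrier of $1/2$ in Theorem 2.3(a) comes from one item that carries at least half of the optimal value. It disappears when all items are small in value, a condition analogous to the large-inventory assumption of [14].

**Corollary 5.1.** *There is a number $\kappa=\mathrm{poly}(\log(1/\alpha)/\epsilon)$ with the following property. If $\mathrm{OPT}\ge\kappa\max_jf(\{j\})$, then the algorithm of Theorem 2.2 returns $T$ with $\operatorname{ov}(T)\le\alpha$ and $f(T)\ge(1-2\epsilon)\rho\,\mathrm{OPT}$.*

*Proof.* Take $\kappa=qh/\epsilon$, with $q$ and $h$ as in Section 4.2. By (1), $w(H)\le\epsilon\,\mathrm{OPT}$. Now use the second term of (9). $\square$

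### 5.2 Several Capacities

Suppose that there is a fixed number $s\ge2$ of capacities and that each item has a random size vector. The vectors are independent across items, but their coordinates may be arbitrarily dependent.

**Corollary 5.2.** *Fix $\epsilon\in(0,1)$. In each of the following settings, we can find a set in $\mathcal F$ of value at least $(1-\epsilon)\rho\,\mathrm{OPT}$ in polynomial time.*

*(i) The benchmark overflows capacity $i$ with probability at most $\alpha_i\le1/2$ for each $i$. The output does so with probability at most $\alpha_i^{1-\epsilon}$.*

*(ii) The benchmark overflows some capacity with probability at most $\alpha\le s^{-2/\epsilon}$. The output does so with probability at most $\alpha^{1-\epsilon}$.*

*Proof.* For each coordinate, form the instances in Step 3 of Algorithm 1 with accuracy $\epsilon/s$. For every choice of one instance per coordinate, run ALG with all their resource types together. Keep the outputs that pass the test in every coordinate.

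Apply Proposition 4.4 to an optimal set in each coordinate, with the same weights. The intersection of the $s$ resulting subsets fits all $s$ instances and retains a $1-\epsilon$ fraction of the weight. This proves (i), with the stronger bounds $\alpha_i^{1-\epsilon/s}$.

For (ii), take every $\alpha_i=\alpha$. A union bound gives overflow probability at most $s\alpha^{1-\epsilon/2}\le\alpha^{1-\epsilon}$. $\square$

## 6 Conclusion and Open Problems

Batching tail probabilities replaces a chance constraint by a constant number of deterministic resource types, however small the overflow probability is. For general distributions, this gives a PTAS with exact capacity and overflow probability $\alpha^{1-\epsilon}$. Without the relaxation, the approximation threshold is $1/2$ for fixed $\alpha$, and the problem is as hard as independent set for variable $\alpha$.

We do not settle the special case of on-off sizes with variable $\alpha$ and no relaxation. Theorem 2.3(c) excludes a PTAS there, but the factor $O(\log(1/\alpha))$ of [16] might still be improved to a constant. We also do not know whether enlarging only the capacity permits a PTAS for all $\alpha$. Finally, our analysis discards batches, so it needs a downward-closed family. Extending Theorem 2.1 to paths or spanning trees would require a different argument.

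## Appendix

### A.1 Proof of Lemma 4.3

Let $\mathbb P_z$ be the measure with density $e^{zY-\Lambda(z)}$. Under $\mathbb P_z$, the summands remain independent, and $Y$ has mean $\Lambda'(z)$ and variance $\Lambda''(z)\le n/4$. Since $I'(z)=z\Lambda''(z)$, the first claim follows.

For a variable in $[0,1]$, the third central moment is at most the variance. Summing over the summands gives $\Lambda'''\le\Lambda''$. Hence $\Lambda''(t)\ge e^{t-z}\Lambda''(z)$ for $0\le t\le z$, and
$$I(z)=\int_0^zt\Lambda''(t)\,dt\ge(z-1+e^{-z})\Lambda''(z)\ge\frac{z^2}{2+z}\Lambda''(z).$$
The last step uses $z-2+(2+z)e^{-z}\ge0$. This function vanishes at $0$ and has derivative $1-(1+z)e^{-z}\ge0$. This proves the second claim.

By Chebyshev's inequality, the event $|Y-\Lambda'(z)|\le2\sigma(z)$ has $\mathbb P_z$-probability at least $3/4$. On this event, $Y\ge a(z)$ and
$$d\mathbb P/d\mathbb P_z=e^{\Lambda(z)-zY}\ge e^{-I(z)-2z\sigma(z)}.$$
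The third claim follows. $\square$

### A.2 Proof of Lemma 4.2

**The instance.** For $x\ge0$, define
$$F(x)=\min_{A\subseteq R,\ |A|\le2K}\ \sum_{j\in R\setminus A}\mathbb P(X_j>x).$$
This is a non-increasing, right-continuous step function whose jumps lie in $Z$. Let $x_\ell$ be the least $x\in Z$ with $F(x)\le\nu_\ell$. Then $x_0\le\dots\le x_{m'}$, and $F(x)>\nu_\ell$ whenever $0\le x<x_\ell$.

Put $\mu=\mathbb EY(R)$ and $c=\lceil(1-1/q)^2\mu\rceil$. If $\theta>0$, the minimality of $\theta$ gives $\mu\ge\sum_{j\in R}\mathbb P(X_j\ge\theta)>K$. In that case, $c\le(1-1/q)\mu$.

**Part (i).** For each $\ell$, delete from $R$ a set $A$ that attains $F(x_\ell)$. The remaining items satisfy $\sum_j\mathbb P(X_j>x_\ell)\le\nu_\ell$ for every $\ell$. At most $qK$ of them have $\mathbb P(X_j>\theta)>1/q$. Delete these too, and call the result $R''$.

Consider the linear program that maximizes weight over $[0,1]^{R''}$ subject to the $m'+2$ tail and fluid inventories. The point with all coordinates equal to $(1-1/q)^2$ is feasible. An optimal vertex has at most $m'+2$ fractional coordinates. Rounding them down gives a fitting set $R'$ with the claimed weight.

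**Part (ii).** Let $T$ fit, and write $X_j=\theta Y_j+W_j$, where $W_j=(X_j-\theta)^+$. We first show that
$$\mathbb P(W(T)>y)\le\mathbb P(W(R)>y)+\gamma/2\quad\text{for all real }y. \tag{11}$$

For a Poisson point process on $(\theta,\infty)$, its *tail* at $x$ is the expected number of points above $x$. Its *excess* is the sum of $v-\theta$ over its points $v$. Let $W^*$ be the excess of a Poisson process with tail $F$.

We use the following coupling. If $F_1\le F_2$, a process with tail $F_1$ can be obtained from one with tail $F_2$ by independently deleting or lowering points. To do so, give a point $v$ a uniform label $u\in(F_2(v),F_2(v-)]$. Delete it if $u>F_1(\theta)$, and otherwise move it to $\min\{x\ge\theta:F_1(x)<u\}$, which is at most $v$.

*Comparing $W(T)$ with $W^*$.* For each $j\in T$, take an independent Poisson process with tail $-\ln\mathbb P(X_j\le x)$. The amount by which its largest point exceeds $\theta$, taken to be $0$ if there is no point, has the law of $W_j$. So $W(T)$ is stochastically at most the excess of the union of these processes.

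Let $F_T$ be the tail of the union. Since $-\ln(1-p)\le p/(1-p)$, the exclusion and tail inventories give
$$F_T(x_\ell)\le\nu_{\ell+2}/(1-1/q)=\nu_{\ell+1}.$$
Thus $F_T(x)\le\nu_{\ell+1}<F(x)$ whenever $x_\ell\le x<x_{\ell+1}$. A point above $x_{m'}$ occurs with probability at most $\nu_{m'}\le\gamma/4$. Without these points, the tail is at most $F$ everywhere. The coupling now gives
$$\mathbb P(W(T)>y)\le\mathbb P(W^*>y)+\gamma/4.$$

*Comparing $W^*$ with $W(R)$.* For each $j\in R$, take an independent Poisson process with tail $\mathbb P(X_j>x)$. Let $W_j'$ be the amount by which its largest point exceeds $\theta$, again $0$ if there is none. Since $1-e^{-p}\le p$, the variable $W_j'$ is stochastically at most $W_j$.

Give all points independent uniform times in $[0,1]$ and scan them in time order. Maintain a set $A$ of used items, initially empty, and ignore the points of items in $A$. While $|A|\le2K$, the remaining points arrive with tail rate
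$$\sum_{j\in R\setminus A}\mathbb P(X_j>x)\ge F(x).$$
Delete or lower them so that the retained points arrive with tail rate exactly $F$. Whenever a point is retained, add its item to $A$. If $|A|$ reaches $2K+1$, continue with an independent process of tail rate $F$.

Whatever the past, the retained points arrive with tail rate $F$. They therefore form a Poisson process whose excess has the law of $W^*$. Their number is Poisson with mean $F(\theta)\le K$, so it exceeds $2K$ with probability at most $e^{-K/3}\le\gamma/4$. When it does not, the retained points come from distinct items, and their excess is at most $W'(R)$. Hence
$$\mathbb P(W^*>y)\le\mathbb P(W(R)>y)+\gamma/4,$$
which proves (11).

If $\theta=0$, then $X_j=W_j$ and we are done. Otherwise, let $t=(1-\frac1{2q})\mu$. Recall that $\mathbb EY(T)\le(1-1/q)\mu$ and $\mu>K$. By the Chernoff bounds for sums of independent $[0,1]$-valued variables, each of $\mathbb P(Y(T)>t)$ and $\mathbb P(Y(R)<t)$ is at most $e^{-\mu/(12q^2)}\le\gamma/4$. Therefore
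$$\mathbb P(X(T)>x)\le\mathbb P(W(T)>x-\theta t)+\frac\gamma4\le\mathbb P(W(R)>x-\theta t)+\frac{3\gamma}4\le\mathbb P(X(R)>x)+\gamma.\qquad\square$$
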